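# The maximal height of nonintersecting Bessel bridges: a complete Tracy–Widom expansion and a GOE–GUE crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liechty proved that the maximal height of $N$ nonintersecting Brownian excursions, or reflected Brownian bridges, has a GOE Tracy–Widom limit. We extend this theorem to Bessel bridges of every order $\alpha>-1$ and strengthen it to an expansion to all orders, uniform on the whole real line. We compute the first correction and show that the optimal rate of convergence is $N^{-2/3}$. When $\alpha$ grows with $N$, the GOE limit persists exactly when $\alpha=o(N)$, and we identify the limits beyond this threshold.

## 1. Introduction

The Bessel process of order $\alpha>-1$ has transition density
$$p_t(x,y)=t^{-1}y^{\alpha+1}x^{-\alpha}e^{-(x^2+y^2)/2t}I_\alpha(xy/t).$$
Let $X_1<\dots<X_N$ be $N$ nonintersecting Bessel bridges from $0$ to $0$ on $[0,1]$. Their joint density at times $0<t_1<\dots<t_k<1$ is proportional to
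$$\det\big[x_{1,i}^{2j+2\alpha-1}e^{-x_{1,i}^2/2t_1}\big]\ \prod_{r<k}\det\big[p_{t_{r+1}-t_r}(x_{r,i},x_{r+1,j})\big]\ \det\big[x_{k,i}^{2j-2}e^{-x_{k,i}^2/2(1-t_k)}\big],\tag{1}$$
where $1\le i,j\le N$. We study $H_N=\max_tX_N(t)$. The cases $\alpha=\frac12$ and $\alpha=-\frac12$ are the Brownian models with an absorbing and a reflecting wall. We write $F_1,F_2$ for the GOE and GUE Tracy–Widom distribution functions and $\mathcal A$ for the Airy$_2$ process.

### Previous results

For $\alpha=\pm\frac12$, Liechty [L] proved a prediction of Forrester, Majumdar and Schehr [FMS]:
$$\mathbb P\big(2^{11/6}N^{1/6}(H_N-\sqrt{2N})\le s\big)\longrightarrow F_1(s).\tag{2}$$
His argument gives an error $O(N^{-\delta})$, $\delta<1/3$, at fixed $s$. For the same two models, Nguyen and Remenik [NR2] found Fredholm determinant formulas and proved joint convergence of the maximum and its location. Large deviations were computed in the physics paper [SMCF].

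For general $\alpha$, Dai and Yao [DY] found an exact Hankel determinant formula. They conjectured a GOE limit and left the asymptotics open [DY, §5.2].

For largest eigenvalues of real Gaussian and Wishart matrices, rates $O(N^{-2/3})$ are due to Johnstone and Ma [JM, M]. Edge expansions for unitary ensembles are proved in [B, LMZ]. Bornemann [B] discovered that the corrections are linear combinations of derivatives of the limit law; his treatment of the orthogonal ensembles rests on hypotheses. For bridges without a wall, the squared maximum is distributed as a scaled real Wishart eigenvalue [NR1]. No such identity is known on the half-line [NR2].

### New results

Put
$$a=\big(\sqrt N+\sqrt{N+\alpha}\big)^2,\qquad b=\sqrt{N(N+\alpha)},\qquad h=a^{-2/3},\qquad \chi_N=2a^{1/6}\big(\sqrt2H_N-\sqrt a\big).$$
For fixed $\alpha$, $h$ is asymptotic to $(4N)^{-2/3}$.

**Theorem 1.** Fix $\alpha>-1$.

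**(a)** There are continuous functions $E_j(s)=O(e^{-|s|/2})$, $j\ge1$, with the following property. For every $m\ge1$, all sufficiently large $N$ and all $s\in\mathbb R$,
$$\Big|\mathbb P(\chi_N\le s)-F_1(s)-\sum_{j=1}^{m-1}h^jE_j(s)\Big|\le C_{m,\alpha}\,h^me^{-|s|/2}.$$

**(b)** The first correction does not depend on $\alpha$:
$$E_1(s)=\frac{s^2}{20}F_1'(s)-\frac9{10}F_1''(s).$$

**(c)** If $\alpha=\pm\frac12$, every $E_j$ is a finite linear combination of $F_1',F_1'',\dots$ with coefficients in $\mathbb Q[s]$.

The case $m=1$ proves the Dai–Yao conjecture for paths starting at the origin. They also consider a positive starting point, which we do not treat.

**Corollary 2.** Fix $\alpha>-1$.

1. The best rate over all centerings and scalings is $N^{-2/3}$:
$$\inf_{A\in\mathbb R,\,B>0}\ \sup_s|\mathbb P(H_N\le A+Bs)-F_1(s)|\asymp N^{-2/3}.$$
2. For fixed $s$, the left side of (2) equals $F_1(s)-2^{1/3}\alpha N^{-1/3}F_1'(s)+O(N^{-2/3})$.
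3. Every moment of $\chi_N$ has a complete expansion in powers of $h$. With $\mu_k=\int s^k\,dF_1$,
$$\mathbb EH_N=\sqrt{a/2}\,\Big(1+\frac{\mu_1}2h-\frac{\mu_2}{40}h^2+O(h^3)\Big).$$

Next let the order grow. Set $Z_\kappa=\sup_\tau(\mathcal A(\tau)-\kappa\tau^2)$ and $Z_\infty=\mathcal A(0)$; these laws are studied in [QR]. The variable $Z_\infty$ has law $F_2$, and $\mathbb P(Z_1\le x)=F_1(4^{1/3}x)$ by Johansson [J].

**Theorem 3.** Let $\alpha=\alpha_N\ge\frac12$ and $\ell=\frac12(\sqrt a/b)^{1/3}$. If $\alpha_N/N\to\theta\in[0,\infty]$, then
$$\frac{\sqrt2H_N-\sqrt a}{\ell}\Longrightarrow Z_\kappa,\qquad \kappa=\frac{(1+\sqrt{1+\theta})^2}{4\sqrt{1+\theta}}\in[1,\infty].$$
For an arbitrary sequence $\alpha_N\ge\frac12$, some centering and positive scaling of $H_N$ converges to $F_1$ if and only if $\alpha_N/N\to0$.

To prove Theorem 1, we write the law of $H_N$ as a Fredholm series on a contour where the Laguerre polynomials do not oscillate. A Riccati equation then gives all orders. Theorem 3 is proved separately in Section 6. In Sections 2–5, $\alpha$ is fixed and constants may depend on it. Throughout,
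$$\gamma=\alpha^2-\tfrac14,\qquad \nu=2N+\alpha,\qquad\text{so that}\qquad \nu+2b=a,\quad \nu-2b=\alpha^2/a.$$

## 2. A contour formula

Let $j_n$ be the positive zeros of $J_\alpha$, and let $x_n=j_n^2/2M^2$. Define measures on $(0,\infty)$ by
$$m_M=\sum_n\frac{2x_n^\alpha e^{-x_n}}{M^2J_{\alpha+1}(j_n)^2}\,\delta_{x_n},\qquad dm_\infty=x^\alpha e^{-x}dx.$$
The formula of Dai and Yao [DY, Theorem 1] reads
$$\mathbb P(H_N\le M)=\frac{\det[\int x^{i+j}dm_M]_{i,j=0}^{N-1}}{\det[\int x^{i+j}dm_\infty]_{i,j=0}^{N-1}}.\tag{3}$$

**Lemma 4.** Let $W(z)=2K_\alpha(M\sqrt{2z})/I_\alpha(M\sqrt{2z})$. For every polynomial $f$,
$$\int f\,dm_\infty-\int f\,dm_M=\frac1{2\pi i}\int f(-z)z^\alpha e^zW(z)\,dz.$$
The contour runs from $e^{-2\pi i/3}\infty$ to $e^{2\pi i/3}\infty$ in $\mathbb C\setminus(-\infty,0]$.

*Proof.* The zeros of $J_\alpha$ are real, so $W$ is analytic off $(-\infty,0]$. Collapse the contour onto this half-line. Large arcs contribute nothing, because $e^z$ decays and $K_\alpha(w)/I_\alpha(w)$ is bounded for $|w|=(n+\frac\alpha2+\frac14)\pi$, $\operatorname{Re}w\ge0$, $n$ large. The origin contributes nothing because $\alpha>-1$.

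The connection formulas for Bessel functions give
$$z^\alpha W(z)\big|_{z=-x\pm i0}=x^\alpha\Big(\mp\pi i-\pi\frac{Y_\alpha}{J_\alpha}\big(M\sqrt{2x}\big)\Big).$$
The first term yields $\int f\,dm_\infty$. The second has no jump, so it contributes only residues. The Wronskian identity gives $Y_\alpha(j_n)=-2/(\pi j_nJ_\alpha'(j_n))$. Hence the residue of $-\pi Y_\alpha/J_\alpha$ at $z=-x_n$ is $-2/(M^2J_{\alpha+1}(j_n)^2)$. ∎

Define
$$\phi_n(z)=d_nz^{\alpha/2}e^{z/2}L_n^\alpha(-z),\qquad d_n=\sqrt{n!/\Gamma(n+\alpha+1)},$$
and put $S=\phi_N+\phi_{N-1}$, $D=\phi_N-\phi_{N-1}$. Replacing the monomials in (3) by orthonormal Laguerre polynomials and using Lemma 4 gives
$$\mathbb P(H_N\le M)=\det\Big[\delta_{jk}-\frac1{2\pi i}\int\phi_j\phi_kW\,dz\Big]_{j,k=0}^{N-1}.\tag{4}$$
The Christoffel–Darboux and differentiation formulas for Laguerre polynomials take the form
$$\sum_{j<N}\phi_j(z)\phi_j(z')=\frac b2\,\frac{D(z)S(z')-S(z)D(z')}{z-z'},\tag{5}$$
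$$2z\,\partial_zS=(z+a)D,\qquad 2z\,\partial_zD=(z+\alpha^2/a)S.$$

Now put
$$z=h^{-1/2}\zeta^2\quad(\operatorname{Re}\zeta>0),\qquad \rho=h^{-1/2}D/S.$$
From here on, $S$ and $\rho$ are functions of $\zeta$. The differential equations become
$$h\zeta\rho'=\zeta^2+\alpha^2h^2-(1+h\zeta^2)\rho^2,\qquad h\zeta\,S'/S=(1+h\zeta^2)\rho.\tag{6}$$

The event $\chi_N\le s$ corresponds to $M=\sqrt{a/2}\,(1+hs/2)$, for which $M\sqrt{2z}=w:=\zeta/h+s\zeta/2$. Define
$$g(\zeta)=(2\pi b\sqrt h\,\zeta)^{1/2}e^{-\zeta/h-\zeta^3/6}S(\zeta),\qquad \omega(\zeta)=\frac{e^{2w}K_\alpha(w)}{\pi I_\alpha(w)},$$
$$T(\zeta,\eta)=g(\zeta)g(\eta)\,\omega(\zeta)\,\frac{\rho(\zeta)-\rho(\eta)}{\zeta-\eta},\qquad d\sigma_s=e^{\zeta^3/3-s\zeta}\frac{d\zeta}{2\pi i}.$$
Expanding (4) as a Fredholm series and inserting (5), we obtain, for $s>-2/h$,
$$P_N(s):=\mathbb P(\chi_N\le s)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Gamma^n}\det\Big[\frac{T(\zeta_i,\zeta_k)}{\zeta_i+\zeta_k}\Big]_{i,k=1}^n d\sigma_s^{\otimes n}.\tag{7}$$
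Here $\Gamma$ runs from $e^{-i\pi/3}\infty$ to $e^{i\pi/3}\infty$ in the right half-plane.

We have $\operatorname{Ai}(x+y+s)=\int e^{-(x+y)\zeta}d\sigma_s$. So the series (7) with $T$ replaced by $1$ is $\det(I-\operatorname{Ai}(x+y+s))_{L^2(0,\infty)}$, which equals $F_1(s)$ by [FS].

## 3. Expansion of the kernel

Let $R=\log(1/h)$, and write $\tilde O(x)$ for $O(R^Cx)$ with some constant $C$. For fixed $k\ge1$, consider the convex region
$$\Omega_k=\{\zeta:\operatorname{Re}\zeta\ge R^{-k}(1+|\zeta|)\}.$$
Discs of radius $R^{-k-1}$ centered in $\Omega_k$ lie in $\Omega_{k+1}$. By Cauchy's formula, an estimate $\tilde O(h^m)$ for an analytic function that holds on every $\Omega_k$ may be differentiated.

We write $f\simeq\sum h^jf_j$ if, for all $k$ and $m$,
$$f-\sum_{j<m}h^jf_j=\tilde O(h^m)\quad\text{on }\Omega_k\cap\{|\zeta|\le R^k\}.$$
These expansions may also be differentiated. Let $\mathcal R=\mathbb Q[\alpha][\zeta,\zeta^{-1}][[h]]$.

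**Lemma 5.** Let $y=(1+h\zeta^2)^{1/2}$. On every $\Omega_k$,
$$\rho'=y^{-3}+\tilde O(h),\qquad \frac{g'}g+\frac{\zeta^2}2=\frac{\zeta^2}{1+y}+\tilde O(\sqrt h).\tag{8}$$
Moreover $\rho\simeq\hat\rho\in\mathcal R$, where
$$\hat\rho=\zeta-\frac h2(1+\zeta^3)+h^2\Big(\frac\gamma{2\zeta}+\zeta^2+\frac38\zeta^5\Big)+\cdots.\tag{9}$$

*Proof.* By interlacing of zeros, the rational function $\phi_N/\phi_{N-1}$ of $z$ maps the upper half-plane to itself. It is positive on $[0,\infty)$. Hence $D/S=1-2/(1+\phi_N/\phi_{N-1})$ also preserves the upper half-plane, has only negative poles, and is finite at infinity. Its value at $0$ is $\alpha/a$. Therefore
$$\rho-\alpha h=\sum_i\frac{c_i\zeta^2}{\zeta^2+t_i},\qquad c_i,t_i>0.$$
In particular $\rho$ is analytic, and $S$ has no zeros, for $\operatorname{Re}\zeta>0$.

Let $\vartheta=\arg\zeta$. For $t>0$ we have $|\zeta^2+t|\ge(|\zeta|^2+t)\cos\vartheta$. All terms of the sum have arguments between $0$ and $2\vartheta$. These two facts give
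$$|\zeta\rho'|\le 2(\cos\vartheta)^{-2}|\rho-\alpha h|.$$
The first fact also shows that on $\Omega_k$ the quantities $1/y$, $1/\zeta$ and $y/\zeta$ are $\tilde O(1)$, and $h\zeta/y^2=\tilde O(\sqrt h)$.

Put $v=y\rho/\zeta$. By (6),
$$v^2=1+\alpha^2h^2\zeta^{-2}-h\rho'/\zeta=1+(1+|v|)\,\tilde O(h/|\zeta|).$$
Thus $v=\pm1+\tilde O(h/|\zeta|)$. The sign is $+$, since $\Omega_k$ is connected and $\rho(1)>\alpha h$. So $\rho=\zeta/y+\tilde O(h)$, and differentiating gives the first estimate in (8).

Substituting that estimate back gives $v=1-h/(2\zeta y^3)+\tilde O(h^2/|\zeta|)$. Since $S'/S=yv/h$,
$$\frac{g'}g+\frac{\zeta^2}2=\frac{y-1}h+\frac{h\zeta}{2y^2}+\tilde O(h),$$
which is the second estimate.

Finally, on $\Omega_k\cap\{|\zeta|\le R^k\}$, equation (6) reads
$$\rho=\zeta\big(1+\alpha^2h^2\zeta^{-2}-h\rho'/\zeta-h\rho^2\big)^{1/2}.$$
Inserting an expansion with error $\tilde O(h^m)$ on the right gives one with error $\tilde O(h^{m+1})$ on the left. Induction proves the last claim, and the first steps give (9). ∎

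From (6) and (9),
$$\frac{g'}g\simeq\frac{(1+h\zeta^2)\hat\rho}{h\zeta}-\frac1h-\frac{\zeta^2}2+\frac1{2\zeta}=h\Big(\frac\gamma{2\zeta^2}+\frac\zeta2-\frac{\zeta^4}8\Big)+\cdots.\tag{10}$$
The next lemma fixes the constant of integration to all orders.

**Lemma 6.** We have $g\simeq\hat g\in\mathcal R$, where
$$\hat g(\zeta)\hat g(-\zeta)\,\frac{\hat\rho(\zeta)-\hat\rho(-\zeta)}{2\zeta}=1,\tag{11}$$
$$\hat g=1+h\Big(-\frac\gamma{2\zeta}+\frac{\zeta^2}4-\frac{\zeta^5}{40}\Big)+\cdots.\tag{12}$$
If $\gamma=0$, then $\hat\rho,\hat g\in\mathbb Q[\zeta][[h]]$.

*Proof.* First fix a real $\zeta>0$.

*A second solution.* The generating function of the Laguerre polynomials gives, for $u_0>0$,
$$\phi_n=\frac{d_nz^{\alpha/2}}{\pi i}\int_{u_0-i\pi/2}^{u_0+i\pi/2}\frac{e^{\frac z2\coth u+(2n+\alpha+1)u}}{(2\sinh u)^{\alpha+1}}du.$$
Define
$$\psi_n=\frac{d_nz^{\alpha/2}}{\pi}\int_0^\infty\frac{e^{-\frac z2\coth u-(2n+\alpha+1)u}}{(2\sinh u)^{\alpha+1}}du.$$
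The substitution $x=1/(e^{2u}-1)$ gives
$$\psi_n=\frac{d_nz^{\alpha/2}e^{-z/2}}{2\pi}\,q_n,\qquad q_n=\int_0^\infty\frac{e^{-zx}x^{n+\alpha}}{(1+x)^{n+1}}dx.$$
For $n\ge1$, the derivative of the last integrand integrates to zero. This yields
$$(n+1)q_{n+1}=(2n+\alpha+1+z)q_n-(n+\alpha)q_{n-1},$$
which is also the recurrence of $L_n^\alpha(-z)$. Hence
$$\frac{n!}{\Gamma(n+\alpha)}\big(L^\alpha_n(-z)q_{n-1}-L^\alpha_{n-1}(-z)q_n\big)$$
does not depend on $n$. At $n=1$, one integration by parts shows that it equals $z^{-\alpha}$. With $\tilde S=\psi_N+\psi_{N-1}$ and $\tilde D=\psi_N-\psi_{N-1}$, this says
$$\pi b\,(D\tilde S-S\tilde D)=1.\tag{13}$$

*Laplace's method.* Substitute $u=\sqrt h\,\zeta v$, and use $(d_{N-1}-d_N)/(d_{N-1}+d_N)=\alpha h^{3/2}$. For a constant $C_N>0$ independent of $\zeta$,
$$(S,\,h^{-1/2}D)=\frac{C_N}i\int e^{\zeta(v+1/v)/2h}f(v,\zeta,h)\,dv,$$
$$(\tilde S,\,h^{-1/2}\tilde D)=C_N\int_0^\infty e^{-\zeta(v+1/v)/2h}f(v,-\zeta,h)\,dv.$$
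The first integral is over a vertical segment through $v=1$, and
$$f=\Big(\frac u{v\sinh u}\Big)^{\alpha+1}e^{\frac{\zeta^2}{2\sqrt h}(\coth u-\frac1u)+\frac12\alpha^2h^2\zeta v}\Big(\cosh u-\alpha h^{3/2}\sinh u,\ \frac{\sinh u}{\sqrt h}-\alpha h\cosh u\Big).$$
This expression is even in $\sqrt h$. So $e^{-\zeta^3/6}f$ is a convergent power series in $h$ and $v-1$, with coefficients in $\mathbb Q[\alpha,\zeta]$ and constant term $(1,\zeta)$.

Both integrals localize at $v=1$ with exponentially small relative error. For the first, $\operatorname{Re}\coth u$ and $1/|\sinh u|$ decrease with $|\operatorname{Im}u|$ along the segment. For the second, $|f(v,-\zeta,h)|\le Ch^{-1/2}v^{-\alpha-1}e^{\sqrt h\zeta v}$.

Put $t=v^{1/2}-v^{-1/2}$, so that $v+1/v=2+t^2$. The normalized Gaussian moments of $t^{2l}$ are $(2l-1)!!\,(-h/\zeta)^l$ in the first integral and $(2l-1)!!\,(h/\zeta)^l$ in the second. Consequently there are series $A=1+O(h)$ and $B$ in $\mathcal R$ giving the asymptotic expansions
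$$(S,\,h^{-1/2}D)\sim C_N\sqrt{2\pi h/\zeta}\;e^{\zeta/h+\zeta^3/6}\,(A(\zeta),B(\zeta)),$$
$$(\tilde S,\,h^{-1/2}\tilde D)\sim C_N\sqrt{2\pi h/\zeta}\;e^{-\zeta/h-\zeta^3/6}\,(A(-\zeta),B(-\zeta)).$$

*Normalization.* The first expansion gives $B=A\hat\rho$ and $g\sim k_NA$, where $k_N=2\pi b^{1/2}h^{3/4}C_N$. Then (13) gives
$$k_N^{-2}\sim A(\zeta)A(-\zeta)\,\frac{\hat\rho(\zeta)-\hat\rho(-\zeta)}{2\zeta}.$$
So $k_N$ has an expansion $\hat k\in1+h\,\mathbb Q[\alpha][[h]]$, and $\hat g=\hat kA$ satisfies (11).

For complex $\zeta$, use $g(\zeta)=g(1)\exp\int_1^\zeta g'/g$ and (10). This gives an expansion in the sense of $\simeq$ with analytic coefficients. They agree with those of $\hat g$ on the positive axis, hence everywhere.

Equation (10) determines the $h$-coefficient in (12) up to a constant. The $h$-coefficient of (11) shows that this constant is zero.

If $\gamma=0$, write $\hat\rho=\zeta r-h/2$. Then (6) becomes $r^2=1-hr'-h(\zeta r-h/2)^2$, so $r$ has polynomial coefficients. So does $\hat g'/\hat g=(r-1)/h+\zeta\hat\rho-\zeta^2/2$, and therefore so does $\hat g$. ∎

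For $\omega$ we use Hankel's expansions [DLMF, §10.40]. They give $\omega\sim1+\gamma/w+\cdots$ in powers of $1/w$, up to an error $O(e^{-2\operatorname{Re}w})$. When $\gamma=0$ the series is identically $1$.

Now $1/w=h/(\zeta(1+hs/2))$. By Taylor's theorem, for $s\ge-\sqrt R$ and $\zeta\in\Omega_k$, we have $\omega=1+o(1)$ uniformly, and $\omega$ has an expansion in $h$ with remainders $\tilde O(h^m(1+|s|)^m)$.

The divided difference of $\rho$ is an average of $\rho'$ over a segment. Hence, for $\zeta,\eta\in\Omega_k$ of modulus at most $R^k$, and $s\ge-\sqrt R$,
$$T=\sum_{j<m}h^jT_j+\tilde O\big(h^m(1+|s|)^m\big).\tag{14}$$
The $T_j$ are polynomials in $s,\zeta^{\pm1},\eta^{\pm1}$. We have $T_0=1$, and by (9) and (12),
$$T_1=\frac\gamma2\Big(\frac1\zeta-\frac1\eta\Big)-\frac{\zeta^5+\eta^5}{40}-\frac{(\zeta+\eta)^2}4.\tag{15}$$

## 4. Proof of Theorem 1(a)

Let $\hat T=\sum h^jT_j$, let $[h^j]$ denote the coefficient of $h^j$, and define
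$$E_j(s)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(\varepsilon+i\mathbb R)^n}[h^j]\det\Big[\frac{\hat T(\zeta_i,\zeta_k)}{\zeta_i+\zeta_k}\Big]d\sigma_s^{\otimes n}.\tag{16}$$
The integrals do not depend on $\varepsilon>0$, and $E_0=F_1$. Convergence of the series is shown below.

### Step 1: the range $s\ge-\sqrt R$

Let $L=\max(1,-s)$ and $s_+=\max(s,0)$. We prove
$$\Big|P_N(s)-\sum_{j<m}h^jE_j(s)\Big|\le C_mh^{m-1}e^{-|s|/2+C_*L^3},\tag{17}$$
where **$C_*$ does not depend on $m$**. In this step, constants written $C$ are also independent of $m$.

Take $\Gamma$ to be the segment $\Gamma_0=L^{-1}+i[-R,R]$, continued by rays in the directions $e^{\pm i\pi/3}$. Its convex hull lies in $\Omega_2$. On this hull, either $h|\zeta|^2\le\frac12$ or $\cos\arg\zeta\ge\frac14$. So $1/y$ is bounded there, and by (8) the divided difference of $\rho$ is bounded on $\Gamma\times\Gamma$. Also $|\zeta+\eta|\ge2/L$.

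On the line $\zeta=L^{-1}+it$,
$$|e^{\zeta^3/3-s\zeta}|\le Ce^{-s_+}e^{-t^2/L},\qquad\text{so}\qquad\int|d\sigma_s|\le C\sqrt L\,e^{-s_+}.\tag{18}$$
We bound determinants by Hadamard's inequality and sum over $n$ using
$$\sum_{n\ge1}\frac{n^mn^{n/2}x^n}{n!}\le C_m\,x\,e^{Cx^2},\qquad x=CL^{3/2}e^{-s_+}.\tag{19}$$

*Removing the rays.* On the upper ray, $\vartheta=\arg\zeta$ lies in $[\pi/3,\pi/2]$, and $\arg(1+y)\in[0,\vartheta]$. Thus the argument of $e^{i\pi/3}\zeta^2/(1+y)$ lies in $[2\pi/3,4\pi/3]$. Also $|1+y|\le|\zeta|/2$.

By (8), the arclength derivative of $\log|g^2e^{\zeta^3/3-s\zeta}|$ along the ray is at most $-2|\zeta|+\sqrt R\le-R$. The lower ray is symmetric. At the endpoints of $\Gamma_0$ we have $g=1+o(1)$, so (18) gives
$$\int_{\Gamma\setminus\Gamma_0}|g^2\omega\,d\sigma_s|\le Ce^{-s_+-R^{3/2}}.$$
By (19), replacing $\Gamma$ by $\Gamma_0$ in (7) costs at most $Ce^{-s_+-R^{3/2}+CL^3}$. The factor $e^{-R^{3/2}}$ is smaller than every power of $h$.

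*Expanding on the segment.* On $\Gamma_0\times\Gamma_0$ we have $|T|\le C$. Use (14) to expand the rows of the determinant one after another, each to the order still needed to reach $h^m$. The remainder is $h^m$ times a sum of at most $n^m$ determinants.

In each of these, at most $m$ rows have entries bounded by $C_m(R(1+|s|))^{C_m}L$. The other rows have entries bounded by $CL$. By (19), the total remainder is at most
$$C_mh^m(R(1+|s|))^{C_m}e^{-s_++CL^3}.$$

*Restoring the whole line.* On $(L^{-1}+i\mathbb R)^n$, the coefficient appearing in (16) is bounded by
$$C_j\,n^jn^{n/2}(CL)^n\Big(L(1+|s|)\max_i(1+|\zeta_i|)\Big)^{C_j}.$$
By (18) and (19), the series (16) converges locally uniformly in $s$. For $j\ge1$ it is $O(e^{-s/2})$ as $s\to+\infty$. The part where some $|\operatorname{Im}\zeta_i|>R$ carries an additional factor $e^{-R^{3/2}/2}$.

Adding the three errors, and using one power of $h$ to absorb the logarithms, proves (17).

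### Step 2: the left tail

By (1), the points $2X_i(1/2)^2$ form the Laguerre unitary ensemble with weight $x^\alpha e^{-x}$. Ledoux and Rider [LR, Theorem 2] prove that its largest point satisfies
$$\mathbb P(\lambda_{\max}\le a(1-\epsilon))\le Ce^{-cN^2\epsilon^3},\qquad0<\epsilon\le1.$$
Use $H_N\ge X_N(1/2)$ and take $\epsilon=hL/2$; if $hL>2$, then $P_N(-L)=0$. With a new $c>0$, we get
$$P_N(-L)\le Ce^{-cL^3}\qquad(L\ge1).\tag{20}$$

We claim that for every $j\ge0$,
$$|E_j(-L)|\le C_je^{-cL^3/2}.\tag{21}$$
For $j=0$, let $N\to\infty$ in (20).

For $j\ge1$ and large $L$, put $x=e^{-cL^3/2j}$. Fix $m>j$ with $(m-1)c/(2j)\ge C_*+c$. Whenever $h=h_N\in[x/2,x]$, we have $L\le\sqrt R$, so (17) and (20) give
$$\sum_{i<m}E_i(-L)h^i=O(e^{-cL^3}).$$
Since $h_{N+1}/h_N\to1$, there are $m$ such values of $h$ separated by at least $x/(4m)$. Lagrange interpolation at these points gives $E_j(-L)x^j=O(e^{-cL^3})$. This is (21).

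### Step 3: conclusion

Fix $m$. If $s\le-(4mR/c)^{1/3}$, then (20) and (21) show that every term in Theorem 1(a) is $O(h^me^{-c|s|^3/4})$.

Otherwise $s\ge-\sqrt R$ and $e^{C_*L^3}\le h^{-4mC_*/c}$ for large $N$. Apply (17) with an order $m'\ge m+1+4mC_*/c$. Then discard the terms with $m\le j<m'$, each of which is $O(h^me^{-|s|/2})$. ∎

## 5. The coefficients

Let $G=[(\zeta_i+\zeta_k)^{-1}]_{i,k=1}^n$ and $p_r=\sum_i\zeta_i^r$. Cauchy's formula gives
$$\det G=\prod_i\frac1{2\zeta_i}\prod_{i<k}\Big(\frac{\zeta_i-\zeta_k}{\zeta_i+\zeta_k}\Big)^2.$$
For a polynomial $f$ in $p_1,p_3,p_5,\dots$, put
$$\langle f\rangle=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{(1+i\mathbb R)^n}f\det G\;d\sigma_s^{\otimes n}.$$
This converges as in Section 4, and $\langle p_1^k\rangle=(-1)^kF_1^{(k)}$.

The next lemma uses the familiar method of Virasoro constraints; see for example [ASM].

**Lemma 7.** If $f\in\mathbb Q[p_1,p_3,\dots]$ has no constant term, then $\langle f\rangle$ is a $\mathbb Q[s]$-linear combination of $F_1',F_1'',\dots$. In particular,
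$$\langle p_5\rangle=-s^2F_1'-2F_1''.$$

*Proof.* In this proof $r$ runs over positive odd integers. For $l\ge0$, the product formula gives
$$\frac{\sum_i\partial_i(\zeta_i^{2l+1}\det G)}{\det G}=2l\,p_{2l}+4\sum_{i<k}\sum_{r<2l}\zeta_i^r\zeta_k^{2l-r}=2\sum_{r<2l}p_rp_{2l-r}.$$
Integration by parts therefore yields
$$\langle p_{2l+3}f\rangle=s\langle p_{2l+1}f\rangle-2\sum_{r<2l}\langle p_rp_{2l-r}f\rangle-\sum_r r\Big\langle p_{r+2l}\frac{\partial f}{\partial p_r}\Big\rangle.$$
Give $p_r$ degree $r$. Every polynomial on the right has smaller degree than $p_{2l+3}f$ and has no constant term. Induction reduces everything to positive powers of $p_1$.

Taking $f=1$ gives $\langle p_3\rangle=s\langle p_1\rangle$ and $\langle p_5\rangle=s\langle p_3\rangle-2\langle p_1^2\rangle$. ∎

**Lemma 8.** For $k,l\ge0$, the quantity $u_{kl}=\sum_{i,j}\zeta_i^k(G^{-1})_{ij}\zeta_j^l$ is a polynomial in $p_1,p_3,\dots$. This polynomial has rational coefficients, has no constant term, and does not depend on $n$. In particular, $u_{10}=u_{01}=2p_1^2$.

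*Proof.* Border $G$ with the row $(\zeta_j-x)^{-1}$, the column $(\zeta_i-y)^{-1}$ and the corner entry $-(x+y)^{-1}$. Evaluate the resulting determinant by Cauchy's formula and by the Schur complement. For large $x,y$ this gives
$$1+(x+y)\sum_{k,l\ge0}\frac{u_{kl}}{x^{k+1}y^{l+1}}=Q(x)Q(y),\qquad Q(x)=\prod_i\frac{x+\zeta_i}{x-\zeta_i}=\exp\sum_{r\text{ odd}}\frac{2p_r}{rx^r}.$$
Write $Q(x)=\sum Q_kx^{-k}$. Then $u_{k0}=Q_{k+1}$, and $u_{k,l-1}+u_{k-1,l}=Q_kQ_l$ for $k,l\ge1$. The lemma follows by induction and $Q_2=2p_1^2$. ∎

**Proof of Theorem 1(b).** The coefficient of $h$ in the determinant in (16) is
$$\det G\cdot\sum_{i,k}(G^{-1})_{ki}\,G_{ik}\,T_1(\zeta_i,\zeta_k).$$
A summand $e(\zeta)$ or $e(\eta)$ of $T_1$ contributes $\sum_ie(\zeta_i)$ to this sum. So the terms containing $\gamma$ in (15) cancel, and the fifth powers contribute $-p_5/20$. The last term of (15) contributes $-(u_{10}+u_{01})/4=-p_1^2$. By Lemma 7,
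$$E_1=-\tfrac1{20}\langle p_5\rangle-\langle p_1^2\rangle=\tfrac{s^2}{20}F_1'-\tfrac9{10}F_1''.\qquad∎$$

**Proof of Theorem 1(c).** Let $\gamma=0$. Then $\hat T\in\mathbb Q[\zeta,\eta][[h]]$, and $\hat T(\zeta,-\zeta)=1$ by (11). Hence
$$\frac{\hat T(\zeta,\eta)}{\zeta+\eta}=\frac1{\zeta+\eta}+\sum_{k,l}r_{kl}\,\zeta^k\eta^l,\qquad r_{kl}\in h\,\mathbb Q[[h]].$$
Modulo $h^{j+1}$ the sum is finite, and the determinant in (16) equals $\det G\cdot\det(I+[r_{kl}][u_{kl}])$.

By Lemma 8, for $j\ge1$ we get $E_j=\langle f_j\rangle$, where $f_j\in\mathbb Q[p_1,p_3,\dots]$ has no constant term. Now apply Lemma 7. ∎

**Proof of Corollary 2.** The upper bound in part 1 is Theorem 1(a) with $m=1$.

If the lower bound failed, then along a subsequence we would have $P_N(s+A_N+B_Ns)=F_1(s)+o(h)$ for some constants $A_N,B_N$. Evaluating at $s=0,1$ and using $F_1'>0$ gives $A_N,B_N=O(h)$. Passing to a further subsequence gives $E_1+(A+Bs)F_1'=0$ for some constants $A,B$. Then $\log F_1'(s)=s^3/54+O(1+s^2)$, which is impossible for a probability density.

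For part 2, the event in (2) is $\chi_N\le s-2^{1/3}\alpha N^{-1/3}+O(N^{-1})$.

Part 3 follows by integrating Theorem 1(a) against powers of $s$, using $\int E_1\,ds=\mu_2/20$. ∎

## 6. Proof of Theorem 3

Now $\alpha=\alpha_N\ge\frac12$, so $\gamma\ge0$. Uniformly in $\alpha$, we have $\ell\asymp N^{-1/6}$. Also
$$\kappa_N:=2\sqrt a\,\ell^3=\frac a{4b}\ge1,\qquad\kappa_N\to\kappa.$$

### A stationary process

As in [TW, NR2], put
$$U_i(u)=\sqrt2\cosh u\;X_i\big(\tfrac{1+\tanh u}2\big),\qquad u\in\mathbb R.$$
The Dirichlet operator $\mathcal H=\frac12(-\partial_y^2+y^2+\gamma y^{-2})$ on $(0,\infty)$ has eigenfunctions $y^{\alpha+1/2}e^{-y^2/2}L_n^\alpha(y^2)$ and eigenvalues $2n+\alpha+1$. By the Hille–Hardy formula,
$$e^{-u\mathcal H}(y,y')=\frac{\sqrt{yy'}}{\sinh u}\,e^{-\frac12(y^2+y'^2)\coth u}\,I_\alpha\Big(\frac{yy'}{\sinh u}\Big).$$

Let $\Psi$ be the determinant of the first $N$ eigenfunctions, with the sign that makes it positive on ordered configurations. Changing variables in (1), the finite-dimensional densities of $U$ are proportional to
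$$\Psi(y_1)\prod_{r<k}\det\big[e^{-(u_{r+1}-u_r)\mathcal H}(y_{r,i},y_{r+1,j})\big]\,\Psi(y_k).$$
Thus $U$ is the stationary reversible diffusion $dU=dB+\nabla\log\Psi(U)\,du$. Define
$$\mathcal A_N(\tau)=\big(U_N(2\ell^2\tau)-\sqrt a\big)/\ell.$$

### Finite-dimensional convergence to $\mathcal A$

We use the heat-kernel approach to trapped fermions (compare [DLMS]). In the variable $x=(y-\sqrt a)/\ell$,
$$\mathcal L_N:=2\ell^2(\mathcal H-\nu)=-\partial_x^2+V_N(x),\qquad V_N=\ell^2(y^2+\gamma y^{-2}-2\nu).$$
Let $\lambda_n,e_n$ be its eigenvalues and normalized eigenfunctions. Exactly the first $N$ eigenvalues are negative. By the Eynard–Mehta theorem, the rescaled process is determinantal with kernel
$$\sum_{\lambda_n<0}e^{(\tau-\tau')\lambda_n}e_n(x)e_n(x')-\mathbf 1_{\tau<\tau'}\,e^{-(\tau'-\tau)\mathcal L_N}(x,x').\tag{22}$$

Direct computation gives
$$V_N(0)=-\frac{\ell^2}{4a},\qquad V_N'(0)=1+\frac{\ell^3}{2a^{3/2}},\qquad V_N''=\ell^4(2+6\gamma y^{-4})\ge0.$$
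Since $\gamma\le a^2$, we have $V_N(x)\to x$ locally uniformly. By convexity, $V_N(x)\ge V_N(0)+V_N'(0)x$ everywhere.

For large $N$, the Feynman–Kac weight of a Brownian bridge $\beta$ of duration $t$ is therefore at most $e^t(e^{-\int\beta}+e^{-2\int\beta})$. Here $\int\beta$ is Gaussian with mean $t(x+x')/2$. Dominated convergence gives, for every $t>0$,
$$e^{-t\mathcal L_N}(x,x')\to e^{-t(-\partial^2+x)}(x,x')=\int_{\mathbb R}e^{-t\lambda}\operatorname{Ai}(x-\lambda)\operatorname{Ai}(x'-\lambda)\,d\lambda.$$
The same domination gives
$$e^{-t\mathcal L_N}(x,x')\le C_{t,x_0}\,e^{-t(x+x')/2}\qquad(x,x'\ge x_0).\tag{23}$$

Apply the continuity theorem for Laplace transforms to the positive measures $\sum_n(e_n(x)\pm e_n(x'))^2\delta_{\lambda_n}$. After multiplication by $e^{-t\lambda}$, for any $t>0$, they converge weakly to measures with no atom at $0$. Taking $t>|\tau-\tau'|$, the sum in (22) converges to
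$$\int_{-\infty}^0e^{(\tau-\tau')\lambda}\operatorname{Ai}(x-\lambda)\operatorname{Ai}(x'-\lambda)\,d\lambda.$$
By Cauchy–Schwarz, this sum also satisfies the bound (23).

So (22) converges pointwise to the extended Airy kernel, with an exponentially decaying bound. By Hadamard's inequality, the Fredholm series for the finite-dimensional distributions of $\mathcal A_N$ converge to those of $\mathcal A$. Integrating the bound on the diagonal also gives
$$\mathbb P(\mathcal A_N(0)>r)\le Ce^{-r}\qquad(r\ge0).$$

### Tightness

We use the forward–backward decomposition of Lyons and Zheng [LZ]. Write the stochastic equation for $U_N$ and for its time reversal on $[0,u_1]$, and subtract. The drifts cancel, leaving
$$2\big(U_N(u)-U_N(0)\big)=B(u)-\big(\hat B(u_1)-\hat B(u_1-u)\big),$$
where $B$ and $\hat B$ are standard Brownian motions.

So on each interval, the increments of $\mathcal A_N$ are the average of those of two, possibly dependent, Brownian motions of variance $2$. Hence $\mathcal A_N\Rightarrow\mathcal A$ locally uniformly. Together with stationarity and the one-point bound, this also gives
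$$\mathbb P\Big(\sup_{[n,n+1]}\mathcal A_N>r\Big)\le Ce^{-r/2},\tag{24}$$
uniformly in $n\in\mathbb Z$, $r\ge0$ and large $N$. The bound passes to $\mathcal A$.

### The maximum

Fix $x$. The event $(\sqrt2H_N-\sqrt a)/\ell\le x$ is the event
$$\sup_\tau\big(\mathcal A_N(\tau)-\pi_N(\tau)\big)\le x,\qquad \pi_N(\tau)=\Big(\frac{\sqrt a}\ell+x\Big)\big(\cosh(2\ell^2\tau)-1\big).$$
We have $\pi_N(\tau)=(1+o(1))\kappa_N\tau^2$ uniformly on compact sets. For large $N$, $\pi_N(\tau)\ge\tau^2/2$ for all $\tau$.

By (24), the supremum over $|\tau|>\tau_0$ tends to $-\infty$ in probability as $\tau_0\to\infty$, uniformly in large $N$. The same holds for $\mathcal A(\tau)-\kappa\tau^2$.

If $\kappa<\infty$, the supremum over $|\tau|\le\tau_0$ converges in law to that of $\mathcal A(\tau)-\kappa\tau^2$. If $\kappa=\infty$, it converges to $\mathcal A(0)$ by equicontinuity. This proves the convergence to $Z_\kappa$.

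### The threshold

If $\alpha_N/N\to0$, then $\kappa=1$, and the limit is GOE by [J].

Otherwise, pass to a subsequence with $\kappa>1$. A GOE limit would imply, by convergence of types, that $Z_\kappa\overset d=BZ_1+A$ for some $B>0$ and $A$.

We have $Z_\infty\le Z_\kappa\le Z_1$. By the standard Tracy–Widom tail asymptotics, both outer variables satisfy
$$\log\mathbb P(\,\cdot>x)=-\tfrac43x^{3/2}+O(\log x).$$
This forces $B=1$ and $A=0$, so $Z_\kappa=Z_1$ almost surely.

If $\kappa<\infty$, the supremum defining $Z_\kappa$ is attained at some $\tau_*$, and $Z_1\ge Z_\kappa+(\kappa-1)\tau_*^2$. Hence $\tau_*=0$. In either case $Z_1=\mathcal A(0)$ almost surely. This is false, because $F_1(4^{1/3}\,\cdot)\ne F_2$. ∎
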